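# Tukey–Kramer intervals are conservative for many arbitrarily correlated means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\widehat\mu_1,\dots,\widehat\mu_k$ be jointly normal estimators whose covariance matrix is known up to a factor. Tukey conjectured in 1953 that the studentized range quantile, combined with the individual standard errors, gives conservative simultaneous intervals for all differences $\mu_i-\mu_j$. Hayter proved this for independent estimators. We prove it, at any given confidence level, for all sufficiently large $k$ and every covariance matrix, provided that the error variance is known or has at least $(\log k)^4$ degrees of freedom. The inequality has no error term, and the threshold for $k$ depends only on the level. Equality holds only if all differences have the same variance.

## 1. Introduction

Let $\widehat\mu=(\widehat\mu_1,\dots,\widehat\mu_k)^T$ be normal with mean $\mu$ and covariance matrix $\sigma^2V$, where $V$ is known and positive definite. Let $\widehat\sigma$ be independent of $\widehat\mu$ with $\nu\widehat\sigma^2/\sigma^2\sim\chi^2_\nu$, where $\nu=\infty$ means $\widehat\sigma=\sigma$. Put $d_{ij}^2=V_{ii}+V_{jj}-2V_{ij}$. The Tukey–Kramer intervals are
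$$
\mu_i-\mu_j\in\widehat\mu_i-\widehat\mu_j\pm q_{\alpha,k,\nu}\,\widehat\sigma\,d_{ij}/\sqrt2,\qquad 1\le i<j\le k, \tag{1.1}
$$
where $q_{\alpha,k,\nu}$ is the upper $\alpha$ quantile of the studentized range. If all $d_{ij}$ are equal, their joint coverage is $1-\alpha$. The generalized Tukey conjecture asserts that it is at least $1-\alpha$ for every $V$; see Tukey [18] and Hochberg and Tamhane [9].

Hayter [7] settled the case of diagonal $V$, and later that of $d_{ij}^2=a_i+a_j$ with positive $a_i$ [8]. Brown [3] treated three correlated means. Seo, Mano and Fujikoshi [15] formulated a multivariate version, which Seo and Nishiyama [16] studied for four mean vectors. Recent numerical evidence for autoregressive and other repeated measures structures is given by Ivanchenko and Yamnenko [10]. For general $V$, a guarantee is available from Šidák's inequality [17], but it needs a larger critical value.

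This paper proves the conjecture at each level for all but finitely many $k$, with no condition on $V$. Extreme value approximations in the manner of Berman [1] do not suffice for this. They require weak dependence, and the excess coverage can be smaller than any approximation error.

Our argument has three steps. First we discard the means that contribute little to the probability of an error, and show that most correlations among the remaining ones must be of order $1/\log k$, up to iterated logarithms. Next we replace the acceptance region by the Voronoi cell of a lattice. The facets of such a cell are centrally symmetric, which makes its probability monotone along a suitable deformation to the balanced case. Finally we show that the decrease along this deformation exceeds the cost of the replacement. Variations of the Gaussian measure of Voronoi cells were used for a different purpose by Regev and Stephens-Davidowitz [13].

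## 2. Main results

We write $\varphi,\Phi$ for the standard normal density and distribution function, and put $\bar\Phi=1-\Phi$.

**Theorem 2.1.** *For every $\alpha_0\in(0,1/2)$ there is a $k_0$ with the following property. If $k\ge k_0$, $(\log k)^4\le\nu\le\infty$ and $\alpha_0\le\alpha\le1-\alpha_0$, then the intervals (1.1) have joint coverage at least $1-\alpha$ for every positive definite $V$. Equality holds if and only if all $d_{ij}$ are equal.*

**Remark 2.2.** The condition on $\nu$ holds for large $k$ whenever $\nu\ge k$. We do not compute $k_0$, and the value implicit in the proof is very large. The conjecture for small $k$, or for levels tending to $0$ or $1$ with $k$, is not settled here.

Theorem 2.1 follows from a quantitative statement for known variance. Let $X\sim\mathcal N(0,V)$, $u>0$ and $t=\sqrt2\,u$. For $S\subseteq[k]=\{1,\dots,k\}$ put
$$
\xi_{ij}=\frac{X_i-X_j}{d_{ij}},\qquad \Pi(S)=P(\xi_{ij}\le t\text{ for all distinct }i,j\in S).
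$$
Let $\Pi_0(n)$ be the probability that the range of $n$ independent standard normal variables is at most $2u$. We measure imbalance by
$$
\Delta=\min\{1,(\max d_{ij}/\min d_{ij}-1)^2\}.
$$

**Assumption 2.3.** For a fixed $B>1$ we have $B^{-1}\le k\bar\Phi(u)\le B$.

**Theorem 2.4.** *Under Assumption 2.3 there is a $k_1=k_1(B)$ such that, for $k\ge k_1$ and every positive definite $V$,*
$$
\Pi([k])\ge\Pi_0(k)+k^{-3}\Delta .
$$

## 3. Proofs of the main results

Constants $c,C$ and all asymptotic notation depend only on $B$, and $k$ is always large. We put $L=(\log t)^5$ and write $\operatorname{av}$ for an arithmetic mean. Assumption 2.3 gives
$$
\log k=t^2/4+O(\log t),\qquad\bar\Phi(t)\asymp t/k^2,\qquad\varphi(t)\asymp t^2/k^2 .
$$
The classical limit law for the normal range gives
$$
\Pi_0(n)=\Psi(n\bar\Phi(u))+o(1),\qquad \Psi(\lambda)=P(E_1E_2>\lambda^2), \tag{3.1}
$$
where $E_1,E_2$ are independent standard exponential variables.

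Let $\mathcal L$ be $\mathbb Z^n$ or $\mathbb Z^n_0=\{z\in\mathbb Z^n:\sum z_i=0\}$. For positive definite $M$ define
$$
\mathcal C(M)=\{x:z^Tx\le u\,z^TMz\text{ for all }z\in\mathcal L\},\qquad G(V,M)=\mathcal N(0,V)(\mathcal C(M)).
$$
We take $\mathcal L=\mathbb Z^n_0$ unless stated otherwise. For diagonal $M$, the cell of $\mathbb Z^n$ is the box $\{|x_i|\le uM_{ii}\}$. The cell of $\mathbb Z_0^n$ is the union of the translates of this box along $(1,\dots,1)^T$, and is cut out by the vectors $e_i-e_j$. In particular $G(I,I)=\Pi_0(n)$.

**Lemma 3.1.** *Let $A(h)$ be diagonal and continuous in $h$, and let positive definite matrices $V(h),M(h)$ satisfy*
$$
\dot V=2M+2V-2(AV+VA),\qquad\dot M=M-AVA. \tag{3.2}
$$
*Then $G(V(h),M(h))$ is nonincreasing, for either lattice.*

For $A=I$, a solution is $V(h)=N+e^{-h}(V-N)$, $M(h)=(V(h)+N)/2$. Hence, for $N\succ0$ and by continuity for all $V\succeq0$,
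$$
G\bigl(V,(V+N)/2\bigr)\ge G(N,N). \tag{3.3}
$$

For $k/2\le m\le k$ we have $\Pi_0(m-1)-\Pi_0(m)\ge c/k$. Indeed, with probability at least $c$, the first $m-1$ variables lie in $[-u,u]$ and one of them is below $-u+1/u$. Independently, the last exceeds $u+1/u$ with probability at least $c/k$. So there is a $c_0>0$ with
$$
\Pi_0(n)-\Pi_0(k)\ge4c_0(k-n)/k,\qquad1\le n\le k. \tag{3.4}
$$
Call a set $S$ with $n=|S|\ge2$ a *core* if $\Pi(S\setminus\{i\})-\Pi(S)\ge2c_0/k$ for every $i\in S$.

**Lemma 3.2.** *Let $S$ be a core. Then either $\Pi(S)\ge\Pi_0(n)+c$, or $n\ge ck$ and the following holds. After a common rescaling and the addition of a common normal variable, $X_i=(1+s_i)\xi_i$ for $i\in S$. Here the $\xi_i$ are standard normal with a positive definite correlation matrix $(\rho_{ij})$, zero is a median of the $s_i$, and:*

*(i) $|s_i|\le L/t$, and $\sum_{j\in S}\operatorname{Cov}(X_i,X_j)=1$ for every $i$.*

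*(ii) For every $i$ and $y\ge1$, at most $nt^{-30y}$ indices $j\ne i$ have $t^2|\rho_{ij}|>yL$.*

*(iii) If $d_{ij}\ge1/2$ and $U_{ij}=\{l:t^2|\rho_{il}|\le L,\ t^2|\rho_{jl}|\le L\}$, then*
$$
P\Bigl(\xi_{ij}>t,\ \min\bigl\{\max_{U_{ij}}\xi_l,\ \max_{U_{ij}}(-\xi_l)\bigr\}\le u-CL/t\Bigr)\le t^{-25}\bar\Phi(t).
$$

Suppose that the second alternative holds. Call a pair *strong* if $t^2|\rho_{ij}|>L^2$, and *weak* if $t^2|\rho_{ij}|\le t^{-0.05}$. Put $q_{ij}=t^{-9}$ for strong pairs with $\rho_{ij}<0$, and $q_{ij}=\rho_{ij}^2$ for all other pairs. Call $i$ *heavy* if $\operatorname{av}_{j\ne i}q_{ij}\ge t^{-4.2}$, and *light* otherwise.

We modify the variances as follows. If more than $nt^{-0.2}$ indices are heavy, put $s^*=0$. Otherwise put $s_i^*=0$ for heavy $i$, and for light $i$ let $s_i^*$ be the point of $[-t^{-1.1},t^{-1.1}]$ nearest to $s_i$. Zero is still a median.

Let $X_i^*=(1+s_i^*)\xi_i$, with covariance matrix $V^*$ and standard errors $d_{ij}^*$. Put
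$$
Q=\operatorname{av}_{i\ne j}q_{ij},\qquad W=\operatorname{av}_i(s_i^*)^2 .
$$
The proportion $f$ of indices with $s_i^*\ne s_i$ satisfies
$$
f\le t^{4.4}Q+t^{2.2}W. \tag{3.5}
$$
Finally, put $K=L^3$, $T=\log K$ and
$$
D=\operatorname{diag}\bigl(1-(K^2+t^{-0.01})(s_i^*)^2\bigr),\qquad N=D+\tfrac12s^*s^{*T},\qquad A(h)=\operatorname{diag}\bigl((1+e^hs_i^*)^{-1}\bigr).
$$

**Lemma 3.3.** *The system (3.2) has a positive definite solution on $[0,T]$ with $V(0)=V^*$ and $M(T)=(V(T)+N)/2$. Moreover $V(T)\succeq I/2$, and for $i\ne j$*
$$
u\,(e_i-e_j)^TM(0)(e_i-e_j)\le t\,d_{ij}^*+t^{1.02}\rho_{ij}^2 . \tag{3.6}
$$
*The matrix $E=V(T)-N$ satisfies*
$$
E_{ii}=2Ks_i^*(1+O(1/t)),\qquad E_{ij}=K^{-1}\rho_{ij}(1+O(1/t))+O(s_i^{*2}+s_j^{*2}). \tag{3.7}
$$

**Lemma 3.4.** $\Pi(S)\ge G(V^*,M(0))-Ct^{3.5}Q-t^{1.9}W$.

**Lemma 3.5.** $G(V(T),M(T))\ge\Pi_0(n)+t^{3.6}Q+ct^2W$.

Lemmas 3.1–3.4 are proved in Section 4, and Lemma 3.5 in Section 5.

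**Proof of Theorem 2.4.** Starting from $[k]$, repeatedly delete an index whose deletion increases $\Pi$ by less than $2c_0/k$. Stop at a core or a singleton $S$, of size $n$. By (3.4),
$$
\Pi([k])-\Pi_0(k)\ge\Pi(S)-\Pi_0(n)+2c_0(k-n)/k .
$$
This proves the claim if $S$ is a singleton or satisfies the first alternative of Lemma 3.2. Otherwise Lemmas 3.1 and 3.3–3.5 give
$$
\Pi(S)-\Pi_0(n)\ge c(t^{3.6}Q+t^2W),
$$
and the claim follows if $n<k$. If $n=k$, it follows from (3.5) and
$$
\Delta\le C\Bigl(\max_{i\ne j}\rho_{ij}^2+\max_is_i^2\Bigr)\le C(k^2t^9Q+kW+kf).\qquad\square
$$

**Proof of Theorem 2.1.** We first note that, for every $u>0$,
$$
\Pi([k])\ge\Pi_0(k)-Ck^2\Delta \tag{3.8}
$$
with an absolute constant. To see this, assume $\Delta<1$, scale so that $\min d_{ij}^2=2$, and use (3.3) with $N=I$. On $\mathcal C((V+I)/2)$ we have
$$
\xi_{ij}\le u(d_{ij}^2+2)/(2d_{ij})\le t(1+C\Delta),
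$$
so a union bound gives (3.8).

The coverage of (1.1) is the expectation of $\Pi([k])$ at $u=q_{\alpha,k,\nu}\widehat\sigma/(2\sigma)$. The corresponding expectation of $\Pi_0(k)$ is $1-\alpha$. Outside an event of probability at most $2\exp(-c\log^2k)$ we have $|\widehat\sigma/\sigma-1|\le1/\log k$. By (3.1) and monotonicity in $u$, Assumption 2.3 then holds with some $B=B(\alpha_0)$. Thus the excess coverage is at least
$$
\bigl(k^{-3}/2-Ck^2\exp(-c\log^2k)\bigr)\Delta .
$$
This is positive if $\Delta>0$, and the coverage is exact if $\Delta=0$. $\square$

## 4. Proofs of the auxiliary results of Section 3

We use the following known results.

* A standard normal vector with arbitrary mean, conditioned on a convex set, has covariance matrix at most $I$ (Brascamp and Lieb [2]).
* For the maximum $Z$ of finitely many centered jointly normal variables, $y\mapsto\Phi^{-1}(P(Z\le y))$ is concave (Ehrhard [5]). We use this to bound lower tails, as Paouris and Valettas [11] do.
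* The centered Gaussian measure of an intersection of symmetric convex sets is at least the product of their measures (Royen [14]).

**Proof of Lemma 3.1.** In this proof and in Section 5, $\langle x,y\rangle=x^TV^{-1}y$ and $|x|^2=\langle x,x\rangle$ for vectors $x,y$.

The cell is a linear image of a Voronoi cell, or a cylinder over one, and locally in $M$ only finitely many constraints matter. Let $F_z$ be the facet with normal $z$. It is symmetric about $c_z=uMz$, because reflection in $c_z$ exchanges the constraints $z'$ and $z-z'$ on its hyperplane.

Let $\bar x_z$ be the Gaussian centroid of $F_z$. Let $\kappa_z$ be the density of $z^TX$ at $uz^TMz$, multiplied by the conditional probability of $F_z$. The heat equation and the divergence theorem give
$$
\dot G=\sum_z\kappa_z\Bigl(u\,z^T\dot Mz-\tfrac12z^T\dot VV^{-1}\bar x_z\Bigr). \tag{4.1}
$$
The matrix $\sum\kappa_zV^{-1}\bar x_zz^T$ is symmetric, being minus the integral of the Hessian of the density over the cell. Inserting (3.2), we therefore get
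$$
-u\dot G=\sum_z\kappa_z\bigl(\langle c_z-\bar x_z,\bar x_z\rangle+|\bar x_z-uVAz|^2\bigr). \tag{4.2}
$$

Let $x^0$ be the point of the hyperplane nearest to the origin. Move the center of the Gaussian measure on the hyperplane linearly from $x^0$ to $c_z$. By symmetry, the centroid of $F_z$ moves from $\bar x_z$ to $c_z$. Hence $c_z-\bar x_z=\Sigma(c_z-x^0)$, where $\Sigma$ is an average of conditional covariance operators. By [2], $0\preceq\Sigma\preceq I$, and so
$$
\langle c_z-\bar x_z,\bar x_z\rangle=\langle\Sigma(c_z-x^0),(I-\Sigma)(c_z-x^0)\rangle\ge0.\qquad\square
$$

The next lemma bounds the cost of changing two variances.

**Lemma 4.1.** *Let $\xi_1,\xi_2$ be standard normal with correlation $|\rho|\le L^2/t^2$, and let $|s_i|,|s_i^*|\le L/t$. Let $Z=(1+s_1)\xi_1-(1+s_2)\xi_2$ have standard deviation $d$, and define $Z^*,d^*$ likewise. Then*
$$
P\bigl(Z>td,\ Z^*\le td^*+t^{-2},\ \max|\xi_i|\le u+L^2/t\bigr)\le\frac{L^C}{k^2}\Bigl(\frac1t+t^2\delta\Bigr),
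$$
*where $\delta=[(s_1^*-s_2^*)^2-(s_1-s_2)^2]_+$.*

**Proof.** Write $\xi_1=u+x$ and $\xi_2=-u-y$. We have
$$
td=u\bigl(2+s_1+s_2+(s_1-s_2)^2/4-\rho\bigr)+O(L^C/t^2),
$$
and similarly for $td^*$. On the event, therefore, $|x|,|y|\le CL^2/t$, and $x+y$ lies in a fixed interval of length $u\delta/4+O(L^C/t^2)$. The joint density is at most $C\varphi(t)$ on $\{Z>td\}$. $\square$

### 4.1. The geometry of a core

Fix a core $S$. Write $X_i=g\cdot v_i$ with $g$ standard normal. For an ordered pair, or *edge*, $e=(i,j)$, put $w_e=(v_i-v_j)/d_{ij}$. Lengths are Euclidean in this subsection.

Let $\mathcal A_e$ be the event that $\xi_e>t$ and that $\xi_e$ is the largest edge statistic in $S$. These events are almost surely disjoint. Their probabilities satisfy
$$
p_{ij}=p_{ji}\le Ct/k^2,\qquad\sum_jp_{ij}\ge c_0/k. \tag{4.3}
$$
Call $e$ *good* if $p_e\ge1/(tk^2)$. Every vertex has at least $ck/t$ good neighbors.

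**Lemma 4.2.** *Let $w$ be a unit vector and $\Lambda\ge10\log t$. Suppose that $w_e\cdot w\ge a>0$ for at least $k^2e^{-\Lambda}$ good edges. Then $at\le\sqrt{2\Lambda}+C\sqrt{\log t}$. If $w=w_{e'}$ for a good edge $e'$, then $at^2\le200\Lambda$.*

**Proof.** For each of these edges, given $\xi_e>t$, we have $g\cdot w\ge at-C\sqrt{\log t}$ outside an event of probability $t^{-3}$. Summing over the disjoint events $\mathcal A_e$ gives
$$
\bar\Phi(at-C\sqrt{\log t})\ge e^{-\Lambda}/(2t),
$$
which proves the first claim.

Let $Z$ be the maximum of these $\xi_e$, and put $h=100\Lambda/t$. Disjointness gives $P(Z>t)\ge\bar\Phi(2\sqrt\Lambda)$, and a union bound gives $P(Z>t+h)\le\bar\Phi(10\sqrt\Lambda)$. By [5], $P(Z\le t-h)\le e^{-18\Lambda}$.

Suppose that $at\ge2h$. Replace the component of $g$ along $w_{e'}$ by an independent normal variable. If this variable is negative and $\mathcal A_{e'}\cap\{\xi_{e'}\le t+h\}$ occurs, then the new value of $Z$ is at most $t-h$. The new vector is independent of $\xi_{e'}$, so
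$$
p_{e'}\le\bar\Phi(t+h)+2\bar\Phi(t)e^{-18\Lambda}.
$$
This contradicts the goodness of $e'$. $\square$

Define $\|v\|=\max\{t|v|,\ t^2\max_{e\text{ good}}|v\cdot w_e|\}$. Lemma 4.2 has three consequences.

(a) If $w_e\cdot w\ge a$ for $kt^{-60}$ good edges, then $a\le2^{-1/2}+C(\log t)/t$.

(b) For good $e'$, we have $\sum_{e\text{ good}}\exp(t^2|w_e\cdot w_{e'}|/400)\le t^Ck^2$.

(c) Consider an average of vectors $v_i-v_j$ of length at most $r$, taken over good edges with weights at most $t^{100}/k^2$. It has norm $\|\cdot\|\le Cr\log t$. To see this, discard $O(k^2t^{-103})$ edges for each direction tested.

A *frame* is a point $o$ together with a scale $\sigma>0$. Call $i$ *$R$-attached* to it if $\|o_i-o\|\le R\sigma$ for some average $o_i$ of the following kind. It is taken over good neighbors $v_j$ with $d_{ij}\le(C_1+R/t)\sigma$, and its weights are at most $t^{40}/k$. Here $C_1$ is a large constant.

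Call $i$ an *$R$-member* if, in addition, $\bigl||v_i-o|-\sigma\bigr|\le R\sigma/t$. Only radii $\log t\le R\le C\log^2t$ will occur.

**Lemma 4.3.** *Put $R'=R+C_2\log t$, with $C_2$ a large constant.*

*(i) If $i$ is $R$-attached and $y\ge1$, then at most $kt^{-50y}$ $R$-attached vertices $l$ have $t^2|(v_i-o)\cdot(v_l-o)|>yL\sigma^2/2$.*

*(ii) The mean $\bar v$ of at least $kt^{-40}$ $R$-attached vertices satisfies $\|\bar v-o\|\le R'\sigma$.*

*(iii) A vertex with at least $kt^{-30}$ good neighbors among the $R$-members is $R'$-attached. All but $2k^2t^{-30}$ good edges that start at an $R$-member end at an $R'$-member.*

*(iv) A set $U$ of at least $kt^{-9}$ $R$-members satisfies $\Pi(U)\ge\Pi_0(|U|)-t^{-1/2}|U|/k$.*

**Proof.** Assume $\sigma=1$.

(i) Split $v_i-o=(v_i-o_i)+(o_i-o)$, and likewise for $l$. The products involving $o_i-o$ or $o_l-o$ are $O(R^2/t^2)$. By (b) and Jensen's inequality,
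$$
\sum_l\exp\bigl(ct^2|(v_i-o_i)\cdot(v_l-o_l)|\bigr)\le t^Ck .
$$
Now use Markov's inequality.

(ii) Apply (c) to the average of the vectors $v_i-o_i$.

(iii) Let $i$ have that many neighbors. Then $|v_i-o|\le3$, since otherwise (a) fails in the direction of $v_i-o$. Thus $i$ is $R'$-attached by (ii).

Write $\sigma_l=|v_l-o|$. If $l$ is $R'$-attached and $\sigma_l\ge1/2$, then (i) shows that all but $kt^{-50}$ $R'$-attached $m$ satisfy
$$
w_{lm}\cdot\frac{v_l-o}{\sigma_l}=\frac{\sigma_l}{\sqrt{\sigma_l^2+\sigma_m^2}}+O(L/t^2).
$$
By (a), fewer than $kt^{-40}$ $R'$-attached good neighbors $m$ of $l$ have $\sigma_m<\sigma_l-C_2(\log t)/t$. Taking $l=i$ gives $\sigma_i\le1+R'/t$. Taking $l$ to be an $R$-member shows that at most $k^2t^{-40}$ of our edges end at such a vertex $i$ with $\sigma_i<1-R'/t$. At most $k^2t^{-30}$ of them end at vertices with fewer neighbors.

(iv) Standardize the variables $g\cdot(v_i-o)$, $i\in U$, and apply (3.3) to their correlation matrix with $N=I$. Outside an event of probability $t^{-20}$, these variables are bounded by $u+L^2/t$ in modulus, and no pair that is exceptional in (i) has $\xi_{ij}>t$. By Lemma 4.1 with $s^*=0$, the other pairs cost at most $L^C|U|^2/(tk^2)$. $\square$

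**Lemma 4.4.** *There are $c_1>0$ and $R_0\le C\log^2t$ with the following property. Every set $U$ of at least $kt^{-5}$ vertices contains an $R_0$-member of a frame that has at least $c_1k$ $R_0$-members.*

**Proof.** Let $r_i$ be the radius of the smallest closed ball about $v_i$ containing at least $kt^{-2}$ vertices. Fix $j$, and consider its good neighbors $i$ with $d_{ij}>100r_i$. Select disjoint balls $B(v_i,r_i)$ among them greedily, in order of decreasing radius. At most $t^2$ are selected, and their doubles cover these neighbors. Each double is seen from $v_j$ under a small angle. By (a), there are at most $kt^{-58}$ such neighbors.

Consequently at least $c|U|k/t$ good edges $(i,j)$ with $i\in U$ satisfy
$$
r_i\le d_{ij}\le100\min(r_i,r_j).
$$
Keep only these edges. Since $r_j\le r_i+d_{ij}$, they satisfy $r_i\asymp r_j\asymp d_{ij}$.

We use dependent random choice [6]. Let $U_j\subseteq U$ be the neighborhood of $j$. Call a pair in $U$ *poor* if it has fewer than $kt^{-10}$ common neighbors. Then $\sum_j|U_j|^2\ge c|U|^2k/t^2$, whereas the numbers of poor pairs in the sets $U_j$ add up to at most $|U|^2kt^{-10}$. Hence some $U_j$ has at least $kt^{-7}$ elements and at most $t^{-7}|U_j|^2$ poor pairs. Let $o$ be its mean.

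At least half of the $i\in U_j$ have at most $2t^{-7}|U_j|$ poor partners in $U_j$. For such an $i$, choose one of the remaining partners $l\in U_j$ uniformly, and then a common neighbor $m$ of $i$ and $l$ uniformly. Let $o_i$ be the expectation of $v_m$. Then $o_i-o$ is the expectation of $v_m-v_l$, up to a vector of length $O(t^{-7}r_j)$. So (c) gives $\|o_i-o\|\le Cr_j\log t$.

By (a), applied at $j$, at most a quarter of $U_j$ lies within $cr_j$ of $o$. Dividing the range of $|v_i-o|$ into intervals of length $r_j/t$, we find a scale $\sigma\asymp r_j$ such that the frame $(o,\sigma)$ has at least $kt^{-9}$ $(C\log t)$-members in $U$.

Replace $R$ by $R'$ repeatedly. Within $O(\log t)$ steps, there is a step at which the number of members at most doubles. Let $U'$ be the set of members after this step, and put $x=|U'|/k$. By (4.3) and Lemma 4.3(iii), $1-\Pi(U')\ge cx$.

On the other hand,
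$$
1-\Pi_0(|U'|)\le Cx^2\log(e/x).
$$
To see this, truncate the independent variables at $\pm(u+u^{-1}\log(e/x))$ and take a union bound over pairs. Lemma 4.3(iv) now gives $x\ge c_1$. $\square$

**Proof of Lemma 3.2.** By Lemma 4.3(ii), if two frames share $kt^{-20}$ $R$-members, then all $R$-members of either are $CR$-members of the other.

Take a maximal family of frames, each with at least $c_1k$ $R_0$-members, any two of which share fewer than $kt^{-20}$. It has at most $2/c_1$ elements. By Lemma 4.4 and maximality, all but $kt^{-5}$ vertices are $R$-members of one of them, with $R=CR_0$. As long as two frames of the family share $kt^{-20}$ $(R')$-members, discard one and enlarge $R$ by a constant factor. This ends with $R\le C\log^2t$.

Let $S_1,\dots,S_m$ be the sets of $R$-members of the remaining frames, with their overlaps removed. By Lemma 4.3(iii), the sum of $p_e$ over the edges not contained in one $S_a$ is $o(1)$. Thus [14] and Lemma 4.3(iv) give
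$$
\Pi(S)\ge\prod_a\Pi(S_a)-o(1)\ge\prod_a\Pi_0(|S_a|)-o(1).
$$
The function $\Psi$ in (3.1) is log-concave by Prékopa's theorem on marginals [12]. It is analytic on $(0,\infty)$ and not exponential, and $\Psi(0)=1$. Hence $\Psi(x)\Psi(y)>\Psi(x+y)$ for $x,y>0$. If $m\ge2$, compactness gives the first alternative of the lemma.

Let $m=1$. Then $n\ge c_1k$, and every vertex is attached by Lemma 4.3(iii). By Lemma 4.3(ii) we may take $o$ to be the mean of all vertices, after enlarging $R$ by a constant factor. Replace $X_i$ by $g\cdot(v_i-o)+g_0/\sqrt n$, where $g_0$ is an independent standard normal variable. Choose the scale so that $1$ is a median of the standard deviations $\sigma_i=1+s_i$. The row sums of the covariance matrix are then $1$. Members have $|s_i|\le C(\log^2t)/t$, and all $\sigma_i$ are bounded.

Let $U$ be a set of members that omits at most $kt^{-4}$ vertices of $S$. By (4.3), with probability at least $c$ some edge in $U$ with covariance $O(L/t^2)$ has $\xi_e>t$. By symmetry it follows that
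$$
P\bigl(\max_U\xi_l>u-CL/t\bigr)\ge c .
$$
Also $P(\max_U\xi_l>u+CL/t)\le e^{-L}$. So [5] gives
$$
P\bigl(\max_U\xi_l\le u-3CL/t\bigr)\le t^{-30}.
$$
Suppose that $d_{ij}\ge1/2$ and that all $\xi_l$, $l\in U$, have covariance $O(L/t^2)$ with $X_i$ and $X_j$. Changing the value of $\xi_{ij}$ from a point of $[-1,1]$ to a point of $[t,t+1]$ then shifts them by $O(L/t)$. This proves the inequality in (iii), with $U$ in place of $U_{ij}$.

It remains to exclude a vertex with $|s_i|>L/t$. In $\sum_jp_{ij}$ we may, at a cost of $o(1/k)$, restrict attention to members $j$ whose covariance with $X_i$ is $O(L/t^2)$. At the same cost, we may assume that $\xi_{ij}\le t+L/t$ and that the exceptional event just bounded does not occur. On $\mathcal A_{ij}$, comparison with the edges $(l,j)$, $l\in U$, gives $-\xi_j\le u+CL/t$. Therefore
$$
X_i\ge u\sqrt{2(\sigma_i^2+\sigma_j^2)}-u\sigma_j-CL/t\ge u\sigma_i+cL^2/t .
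$$
This event has probability $o(1/k)$, contradicting (4.3). Thus (i) holds. Lemma 4.3(i) now gives (ii), and (iii) follows by taking for $U$ the members in $U_{ij}$. $\square$

### 4.2. The deformation and its initial cost

**Proof of Lemma 3.3.** Since $A$ is diagonal, (3.2) is a separate linear system for each pair $(V_{ij},M_{ij})$. If $A$ is replaced by $I$, the solution of the boundary value problem is
$$
V_{ij}(h)=N_{ij}+e^{-h}(V_{ij}^*-N_{ij}),\qquad M_{ij}(h)=N_{ij}+\tfrac12e^{-h}(V_{ij}^*-N_{ij}).
$$
By Gronwall's inequality the actual problem is uniquely solvable, and its solution differs from this one by
$$
O\bigl(L^C(|s_i^*|+|s_j^*|)(|V_{ij}^*|+|N_{ij}|)\bigr).
$$
On the diagonal we need more precision. The functions $V_{ii}=(1+e^hs_i^*)^2$ and $M_{ii}=1+e^hs_i^*$ solve the problem exactly when $N_{ii}$ is replaced by $1-K^2s_i^{*2}$. We apply the error bound only to the remaining part of $N_{ii}$.

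This proves (3.7). It also gives
$$
\begin{aligned}
(e_i-e_j)^TM(0)(e_i-e_j)={}&2+s_i^*+s_j^*-V_{ij}^*+\tfrac14(s_i^*-s_j^*)^2\\
&-\tfrac12t^{-0.01}(s_i^{*2}+s_j^{*2})+O\bigl(L^C(s|\rho_{ij}|+s^3)\bigr),
\end{aligned}
$$
where $s=|s_i^*|+|s_j^*|$. The first line of the right side equals $\sqrt2\,d_{ij}^*+O(\rho_{ij}^2+s|\rho_{ij}|+s^3)$. Young's inequality now yields (3.6).

For positivity, start from $V\equiv0$ and alternate two steps. Solve the equation for $M$ backward from $(V(T)+N)/2$, and then solve the equation for $V$ forward from $V^*$. By variation of constants, both steps preserve the semidefinite order, so the iterates increase. Their diagonal entries are bounded, inductively, by those of the actual solution, which are positive. Hence they converge to the solution, and it is positive definite.

The same monotonicity shows that $V(T)$ dominates its value for the data $(0,D)$ in place of $(V^*,N)$. That value is diagonal with entries $1-o(1)$. $\square$

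**Proof of Lemma 3.4.** We sum the probabilities of the events $\{\xi_{ij}>t,\ X^*\in\mathcal C(M(0))\}$.

If neither variance was modified and $\rho_{ij}\ge-L^2/t^2$, then (3.6) bounds the probability by $C\bar\Phi(t)t^{2.02}\rho_{ij}^2$. For $\rho_{ij}>1/2$ this bound is trivial. These pairs contribute at most $Ct^{3.02}Q$. Strong positive pairs with a modified variance contribute at most $t^{-28}f$, by Lemma 3.2(ii).

All other pairs have $d_{ij}\ge1/2$. Outside the event in Lemma 3.2(iii), the constraints (3.6) with partners in $U_{ij}$ force
$$
|\xi_i|,|\xi_j|\le u+CL/t .
$$
For a strong negative pair this is incompatible with $\xi_{ij}>t$. Such pairs therefore contribute at most $Ct^{-15}Q$.

To the remaining pairs, which have a modified variance, apply Lemma 4.1. Its quantity $\delta$ vanishes if $s^*=0$ or if both indices are light. If $i$ is heavy, then $\delta\le s_j^{*2}$, and there are at most $nt^{-0.2}$ heavy indices when $s^*\ne0$. These pairs contribute at most $L^C(f/t+t^{1.8}W)$. Now use (3.5). $\square$

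## 5. Estimates on the facets

In this section we prove Lemma 3.5. Put $V_\tau=N+\tau E$ and $M_\tau=N+\tau E/2$ for $0\le\tau\le1$. This is a solution of (3.2) with $A=I$ and $\tau=e^{-h}$. By (4.2),
$$
\frac{d}{d\tau}G(V_\tau,M_\tau)=\frac1{u\tau}\sum_z\kappa_z\Gamma_z,\qquad\Gamma_z=\langle\gamma,\bar x_z-uVz\rangle\ge0, \tag{5.1}
$$
where $(V,M)=(V_\tau,M_\tau)$ and $\gamma=u(M-V)z$. We only need lower bounds for the terms with $z=e_i-e_j$, which we index by $ij$.

Fix such a facet $F$. For $0\le\vartheta\le1$, let $\pi_\vartheta$ be the law $\mathcal N(\vartheta\gamma,V)$ conditioned on the hyperplane of $F$. Let $\psi$ be the density of $z^TX$ at $uz^TMz$, so that $\kappa_{ij}=\psi\pi_0(F)$.

**Lemma 5.1.** *For each $\vartheta$ there is an $H^1$ vector field $Y$ on $F$, tangent to its hyperplane and with zero normal trace on its facets. It can be chosen so that $\mathcal E_\vartheta=\int_F(|\gamma-Y|^2+|\nabla Y|^2)\,d\pi_\vartheta$ satisfies*
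$$
\kappa_{ij}\Gamma_{ij}e^{\Gamma_{ij}}\ge\psi\inf_\vartheta\mathcal E_\vartheta .
$$

**Proof.** As in the proof of Lemma 3.1,
$$
\Gamma_{ij}=\int_0^1\bigl(|\gamma|^2-\operatorname{Var}_\vartheta\langle\gamma,x\rangle\bigr)\,d\vartheta,
$$
where the variance is taken under $\pi_\vartheta(\cdot\mid F)$. The function $\log\pi_\vartheta(F)$ is concave, with derivative at most $\Gamma_{ij}$ at zero. Hence $\pi_\vartheta(F)\le e^{\Gamma_{ij}}\pi_0(F)$. It suffices to find $Y$ with
$$
\mathcal E_\vartheta/\pi_\vartheta(F)\le|\gamma|^2-\operatorname{Var}_\vartheta\langle\gamma,x\rangle .
$$

Write the facet inequalities of $F$ as $h_a(x)\le0$. Replace its indicator by $e^{-U}$, where $U=\sum_a\chi(h_a/\varepsilon)$. Here $\chi$ is smooth, vanishes on $(-\infty,0]$, and has $\chi''>0$ elsewhere.

For the resulting probability measure, the images of smooth compactly supported functions under the weighted Laplacian are dense in the centered $L^2$ functions; see [4]. Bochner's identity therefore gives
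$$
|\gamma|^2-\operatorname{Var}\langle\gamma,x\rangle=\inf_Y\mathbb E\bigl(|\gamma-Y|^2+|\nabla Y|^2+\nabla^2U(Y,Y)\bigr),
$$
where $Y$ ranges over the gradients of such functions.

Take almost minimizers and a weak $H^1$ limit on $F$ as $\varepsilon\to0$. Over a compact part of the interior of a facet, consider the outer layer of thickness $\varepsilon$. The weight is bounded below there. On the outer half of the layer, $\nabla^2U$ is at least $c\varepsilon^{-2}$ in the normal direction. The one-dimensional trace inequality shows that the squared $L^2$ norm of the normal trace is $O(\varepsilon)$. Lower semicontinuity completes the proof. $\square$

The next two lemmas apply to $(V,M)=(V_\tau,M_\tau)$. They also apply to $V=N$ with $M$ on the segment from $(N+D)/2$ to $N$. Put
$$
M^0=(V+D)/2,\qquad b_l=uM^0_{ll},\qquad r_{lm}=2t^2|\rho_{lm}|/K+t^{-0.1}.
$$
In both cases $V\succeq I/2$ and $M\succeq M^0$. The entries of $M-M^0$ and $D-I$ are $O(t^{-2.1})$. Moreover
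$$
V_{ll}=1+O(t^{-1.05}),\qquad b_l=u\sqrt{V_{ll}}+O(t^{-1.1}),\qquad|V_{lm}|\le r_{lm}/t^2\le3/K .
$$
Pairs that are not strong have $r_{lm}\le1$. By Lemma 3.2(ii) and the definition of lightness,
$$
\operatorname{av}_me^{Lr_{lm}}\le C\quad\text{for all }l,\qquad\operatorname{av}_mr_{lm}^2\le Ct^{-0.2}\quad\text{for light }l. \tag{5.2}
$$
A light index forms a weak pair with all but $Cnt^{-0.1}$ indices.

From now on the pair $(i,j)$ is not strong. Then $\gamma_i,\gamma_j=O(t^{-0.05})$, and
$$
\gamma_l=-u(V_{il}-V_{jl})/2+O(t^{-1.1}),\qquad l\ne i,j .
$$
Put
$$
\lambda=n\bar\Phi(u),\qquad\ell=\tfrac12\log\log t,\qquad\omega=\exp(-(\log t)^{1/5}),
$$
$$
\pi_*=\frac1{\sqrt\pi\,u}\int e^{-2\lambda\cosh y}\,dy,\qquad\kappa_*=\frac{\varphi(t)}{\sqrt2}\,\pi_*\asymp\frac t{n^2}.
$$
We have $\psi=(1+O(t^{-0.1}))\varphi(t)/\sqrt2$. Under $\pi_\vartheta$, the center
$$
a=(x_i-b_i+x_j+b_j)/2
$$
has density $(1+O(t^{-0.1}))/\sqrt\pi$ on $|a|\le\ell/u$.

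**Lemma 5.2.** *Let $i,j\in J$ and $|J|\le2\log t$. Condition $\pi_\vartheta$ on values $x_J$ of modulus at most $1.2u$. There is an event of conditional probability at least $\exp(-Ce^\ell)$ on which*
$$
u\,z^TM^0z-z^Tx'\ge u\,\zeta^TM^0\zeta-\zeta^Tx'+\frac\ell u\sum_m|z_m-\zeta_m| \tag{5.3}
$$
*for all $z\in\mathbb Z^n$. Here $\zeta$ equals $\operatorname{sign}z$ on $J$ and zero elsewhere. The vector $x'$ agrees with $x$ outside $J$ and has arbitrary entries of modulus at most $1.2u$ on $J$.*

*If all indices in $J$ are light, the probability is at least $(1-t^{-0.05})\exp(-2\lambda e^\ell)$.*

**Proof.** Let $Z$ be the centered vector of the coordinates outside $J$, and let $V'$ be its conditional covariance matrix. Write $z'$ for the restriction of $z$ to these coordinates. The absolute row sums of $V_J-I$ are $o(1)$. Hence, for $l\notin J$, both $u(V\zeta)_l$ and the conditional mean of $x_l$ are $O(u^{-1}\sum_{m\in J}r_{ml})$.

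Put $\delta_l=u^{-2}(\ell+C\sum_{m\in J}r_{ml})=o(1)$. Consider the event that $Z$ belongs to the $\mathbb Z^{n-|J|}$-cell of the matrix
$$
\tfrac12\bigl(V'+\operatorname{diag}(D_{ll}-2\delta_l)\bigr).
$$
By (3.3), its probability is at least
$$
\prod_{l\notin J}\Bigl(1-2\bar\Phi\bigl(u\sqrt{D_{ll}-2\delta_l}\bigr)\Bigr)\ge\exp\Bigl(-\frac{2\lambda e^\ell}n\sum_{l\notin J}e^{C\sum_{m\in J}r_{ml}}\Bigr).
$$
By Hölder's inequality and (5.2), the normalized sum is bounded. It is at most $1+t^{-0.09}$ if $J$ is light. This gives both probability bounds.

The Schur complement formula and convexity give
$$
z^TVz\ge z'^TV'z'+2z^TV\zeta-\zeta^TV\zeta .
$$
Insert this into the left side of (5.3), and subtract its value at $\zeta$. On our event, each coordinate outside $J$ contributes at least $\ell|z_l|/u$. A coordinate $m\in J$ contributes
$$
(z_m-\zeta_m)\bigl(u(V\zeta)_m-x'_m+\tfrac u2D_{mm}(z_m+\zeta_m)\bigr)\ge u|z_m-\zeta_m|.\qquad\square
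$$

Let
$$
I_l=b_l-u^{-1}[2\log t,\ 2\log t+1],\qquad\eta=(e-1)t^2\bar\Phi(u)\asymp t^2/n .
$$
Call $l\notin\{i,j\}$ *free at $x$* if $|a|\le\ell/(2u)$, $x_l\in I_l$, and the following three conditions hold.

1. The ray $x+he_l$, $h\ge0$, starts in $F$ and leaves it through the constraint $e_l-e_j$, at some $h\le3(\log t)/u$.
2. Up to that point, the density of $\pi_\vartheta$ is at least $t^{-2.01}$ times its value at $x$.
3. At most $t^{2.01}$ indices $m$ have $x_m\in I_m$, and the sum of $|V_{lm}|$ over these indices is at most $t^{0.01}$.

Call distinct $l,l'\notin\{i,j\}$ *admissible* if $V_{il}\ge-t^{-2}$ and no pair in $\{i,j,l,l'\}$, except possibly $(i,l)$, is strong.

**Lemma 5.3.** *Uniformly in $\vartheta$, the following statements hold.*

*(i) $\pi_\vartheta(F)\ge t^{-1-o(1)}$. For admissible $l,l'$, we have $\pi_\vartheta(l\text{ and }l'\text{ are free})\ge t^{-1-o(1)}\eta^2$.*

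*(ii) Suppose that $s^*\ne0$ and that $i,j,l$ are light and pairwise weak. Then $\pi_\vartheta(F)\ge(1-\omega)\pi_*$ and $\pi_\vartheta(l\text{ is free})\ge(1-\omega)\eta\pi_*$.*

**Proof.** Fix $|a|\le\ell/(2u)$. For $z\in\mathbb Z_0^n$, subtracting $a$ from every coordinate does not change $z^Tx'$. Thus (5.3) bounds $uz^TMz-z^Tx'$ from below by
$$
\sum_{m\in J}\bigl(b_m|\zeta_m|-\zeta_m(x'_m-a)\bigr)+\frac u2\sum_{m\ne m'}\zeta_m\zeta_{m'}V_{mm'}+\frac\ell{2u}\sum_m|z_m-\zeta_m|. \tag{5.4}
$$
On the hyperplane, $x_i-a=b_i+O(r_{ij}/u)$ and $x_j-a=-b_j+O(r_{ij}/u)$. The constraint $e_l-e_j$ is reached at
$$
x'_l-a=b_l+O((r_{ij}+r_{jl})/u).
$$

(i) Take $J=\{i,j,l,l'\}$. Given $x_i,x_j$, the conditional mean of $x_l$ lies between $0.4uV_{il}-C/t$ and $o(u)$. Its conditional variance is $V_{ll}-O(V_{il}^2+t^{-4})$. Hence $x_l\in I_l$ with probability at least $c\eta$. Given this, the same bound holds for $l'$.

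Now move $x_l$ or $x_{l'}$ up to its constraint with $j$. On the event of Lemma 5.2, the expression (5.4) is positive if $\zeta_j=1$ or if one of $\zeta_i,\zeta_l,\zeta_{l'}$ is $-1$. Otherwise its first two sums are at least $-C/u$, so it is positive unless $z=\zeta$. The only nonzero vectors left are $e_i-e_j$, $e_l-e_j$ and $e_{l'}-e_j$, whose constraints hold by construction. This proves condition 1.

Given $x_J$, the logarithmic derivative of the density in direction $e_l$ is normal, with mean $-u(1+o(1))$ and variance at most $2$. It changes by $o(1)$ along the segment. So condition 2 fails with probability at most $e^{-t}$. The conditional normal density also gives
$$
\pi_\vartheta(x_m\in I_m\mid x_J)\le\eta\exp\Bigl(C\sum_{m'\in J}r_{m'm}\Bigr),\qquad m\notin J. \tag{5.5}
$$
By (5.2) and Markov's inequality, condition 3 fails with probability $O(t^{-0.01})$. The same bounds hold for $l'$. They are negligible compared with $\exp(-Ce^\ell)=t^{-o(1)}$.

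Integration over $a$ proves the second claim. The first follows in the same way with $J=\{i,j\}$.

(ii) Put $y=ua$. Given $x_i,x_j$, the probability of $x_l\in I_l$ is $\eta(1+O(t^{-0.05}))$. Condition on $x_l$ as well. Add to $\{i,j,l\}$ a set of $p\le\log t$ light indices such that all pairs in the resulting set $J$ are weak. Require that each added coordinate satisfy
$$
|x_m|>b_m-\ell/u,\qquad|x_m-a|\le b_m-t^{-0.02}/u .
$$
There are $(1-O(t^{-0.09}))n^p/p!$ such sets. The conditional joint density of the added coordinates is the product of the $\mathcal N(0,V_{mm})$ densities, up to a factor $1+O(t^{-0.04})$. Under these densities, each requirement has probability
$$
\bar\Phi(u)\bigl(2e^\ell-2\cosh y+O(t^{-0.015})\bigr).
$$

Apply Lemma 5.2. Taking $z=\pm e_m$ in (5.3) gives $|x_m|\le b_m-\ell/u$ outside $J$. So the events obtained from different sets are disjoint. In (5.4), every added index with $\zeta_m\ne0$ contributes at least $t^{-0.02}/u$, and all negative terms together are $O(|J|^2t^{-0.05}/u)$. Condition 1 therefore follows as in (i).

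Summing over $p$, we find that it holds with conditional probability at least
$$
(1-t^{-0.01})e^{-2\lambda\cosh y}.
$$
Conditions 2 and 3 are treated as before, conditionally on $x_i,x_j,x_l$. Integrate over $|y|\le\ell/2$. The omitted part of the integral defining $\pi_*$ has relative size at most $\exp(-c(\log t)^{1/4})$. This proves the bound for $l$, and omitting $l$ gives the bound for $F$. $\square$

**Proof of Lemma 3.5.** Let $Y$ be the field in Lemma 5.1. Then $Y_i=Y_j$, and $Y_l=Y_j$ at the end of almost every ray in condition 1. The Cauchy–Schwarz inequality along the ray, condition 2 and Fubini's theorem give
$$
\int_{\{l\text{ free}\}}(Y_l-Y_j)^2\,d\pi_\vartheta\le\frac{Ct^{2.01}\log t}{u^2}\int_F\bigl(\partial_l(Y_l-Y_j)\bigr)^2\,d\pi_\vartheta .
$$
Since $V\succeq I/2$ and its diagonal is bounded, the sum over $l$ of the last integrands is at most $C|\nabla Y|^2$. Condition 3 bounds the norm of the submatrix of $V$ on the free indices, so
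$$
\sum_{l\text{ free}}(\gamma_l-Y_l)^2\le t^{0.01}|\gamma-Y|^2 .
$$
Together these inequalities yield
$$
\int_F\sum_{l\text{ free}}(\gamma_l-Y_j)^2\,d\pi_\vartheta\le t^{0.02}\mathcal E_\vartheta. \tag{5.6}
$$
We derive two lower bounds for $H=G(V_1,M_1)-G(N,N)$.

*Step 1: the correlations.* At most $t^{2.01}$ indices are free at any point. Hence (5.6) and Lemma 5.3(i) give
$$
\mathcal E_\vartheta\ge t^{0.96}n^{-2}\sum{}'(\gamma_l-\gamma_{l'})^2,
$$
where the sum is over admissible $l,l'$. It follows that
$$
\kappa_{ij}\Gamma_{ij}\ge\kappa_*t^{1.9}n^{-2}\sum{}'(\gamma_l-\gamma_{l'})^2. \tag{5.7}
$$
For $\Gamma_{ij}\le1$, this follows from Lemma 5.1. For $\Gamma_{ij}>1$ it holds because $\kappa_{ij}\ge t^{-o(1)}\kappa_*$, whereas the right side is $O(t^{-0.1}\kappa_*)$ by (5.2).

We have
$$
\gamma_l-\gamma_{l'}=-\tfrac12u\tau\,(E_{il}-E_{jl}-E_{il'}+E_{jl'}).
$$
Fix $(i,l)$. The condition $V_{il}\ge-t^{-2}$ holds for all $\tau$ unless this pair is strong and negative, and it then holds for $\tau\le t^{-2}$. The other conditions exclude a proportion $O(t^{-30})$ of the choices of $(j,l')$.

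Let $\beta_i\le t^{-30}$ be the proportion of strong partners of $i$. Let $\bar\rho_i$ be the root mean square of $\rho_{im}$ over its other partners. By Lemma 3.2(i), the mean of these correlations is $O(\varepsilon_i)$, where
$$
\varepsilon_i=L\bar\rho_i/t+\beta_i+|s_i|/n+Ks_i^{*2}.
$$
Put $\varepsilon^2=\operatorname{av}\varepsilon_i^2$. By (3.7) and the Cauchy–Schwarz inequality, the average of $K(E_{il}-E_{jl}-E_{il'}+E_{jl'})$ over the permitted $(j,l')$ is
$$
\rho_{il}(1+O(1/t))+O(\varepsilon_i+\varepsilon_l+\varepsilon).
$$
Since $\operatorname{av}\beta_i\le t^9Q$, (3.5) gives $\varepsilon^2\le o(Q)+CK^2t^{-2.2}W$.

Apply Jensen's inequality in (5.7), and integrate (5.1) over $\tau$. Strong negative pairs receive the weight $t^{-4}$, and for them $t^{-4}\rho_{il}^2\ge q_{il}$. We obtain
$$
H\ge cK^{-2}t^{3.9}(Q-C\varepsilon^2)\ge t^{3.8}Q-t^{1.8}W. \tag{5.8}
$$
If $s^*=0$, then $N=I$ and $W=0$, and the lemma is proved. Assume from now on that $s^*\ne0$.

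*Step 2: the variances.* Let $i,j$ be light and form a weak pair. Let $U$ be the set of light indices that form weak pairs with both. Put
$$
w(x)=\frac{\#\{l\in U:l\text{ is free}\}}{n\eta},\qquad w'(x)=\frac{\#\{l\in U:x_l\in I_l\}}{n\eta}\ge w(x).
$$
Given $x_i,x_j$ with $|a|\le\ell/(2u)$, the mean of $w'$ is $1+O(t^{-0.05})$. By (5.2) and (5.5), its second moment is at most $1+O(t^{-0.05})$. Hence Lemma 5.3(ii) gives
$$
\int_F\min(w,1)\,d\pi_\vartheta\ge(1-2\omega)\pi_* .
$$
Also, by (5.6),
$$
\int_FwY_j^2\,d\pi_\vartheta\le t^{-1.9}\mathcal E_\vartheta+C\ell\pi_*\operatorname{av}_{l\in U}\gamma_l^2 .
$$
Restriction to the coordinates $i,j$ gives
$$
|\gamma-Y|^2\ge(1-1/t)\bigl((\gamma_i-Y_j)^2+(\gamma_j-Y_j)^2\bigr).
$$
Multiply this by $\min(w,1)$, use $(x-y)^2\ge(1-\omega)x^2-y^2/\omega$, and integrate. With Lemma 5.1 this yields
$$
\kappa_{ij}\Gamma_{ij}\ge\kappa_*\Bigl((1-C\omega)(\gamma_i^2+\gamma_j^2)-t^{o(1)}\operatorname{av}_{l\in U}\gamma_l^2\Bigr),
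$$
provided that $\Gamma_{ij}\le t^{-0.05}$. For larger $\Gamma_{ij}$ the same bound follows from Lemma 5.3(ii), since $\gamma_i^2+\gamma_j^2=O(t^{-0.1})$.

Here $\gamma_i=-u\tau(E_{ii}-E_{ij})/2$ and $\gamma_j=u\tau(E_{jj}-E_{ij})/2$. Insert (3.7), sum over $(i,j)$, and integrate (5.1). Since $s^*$ vanishes at heavy indices, we get
$$
H\ge(1-C\omega)\,u\kappa_*n^2K^2W-t^{2.1}Q-W. \tag{5.9}
$$

*Step 3: the endpoint.* Keep $V=N$ fixed, and increase $M$ from $(N+D)/2$ to $N$. The increment is $s^*s^{*T}/4$. By (3.3), (4.1) and Lemma 5.3(ii),
$$
G(N,N)-G(D,D)\ge cu\kappa_*\sum(s_i^*-s_j^*)^2\ge ct^2W, \tag{5.10}
$$
where the sum is over weak pairs of light indices. The last inequality holds because zero is a median of the $s_i^*$.

Finally let $V=M=D'$ run along the segment from $I$ to $D$. Only the facets $e_i-e_j$ occur, and their centroids are their centers. Write $\varphi_l$ for the $\mathcal N(0,D'_{ll})$ density. Then
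$$
\kappa_{ij}=\int\varphi_i(uD'_{ii}+a)\,\varphi_j(uD'_{jj}-a)\prod_{l\ne i,j}\Bigl(\int_{a-uD'_{ll}}^{a+uD'_{ll}}\varphi_l\Bigr)\,da .
$$
Substitute $a=y/u$. For $|y|\le\log t$ the product is $\exp(-2\lambda(1+O(t^{-0.1}))\cosh y)$, and it decreases in $|y|$ beyond this range. Hence $\kappa_{ij}\le(1+t^{-0.05})\kappa_*$. Formula (4.1) now gives
$$
G(D,D)-\Pi_0(n)\ge-(1+t^{-0.05})\,u\kappa_*n^2(K^2+t^{-0.01})W. \tag{5.11}
$$

Combine (5.8) and (5.9) with weights $t^{-0.1}$ and $1-t^{-0.1}$, and add (5.10) and (5.11). The leading terms of (5.9) and (5.11) cancel. Their remainder is $o(t^2W)$, because $u\kappa_*n^2\asymp t^2$ and $\omega K^2\to0$. What is left is at least $t^{3.6}Q+ct^2W$. $\square$

## References

[1] Berman, S. M. (1964). Limit theorems for the maximum term in stationary sequences. *Ann. Math. Statist.* **35** 502–516.

[2] Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. *J. Funct. Anal.* **22** 366–389.

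[3] Brown, L. D. (1984). A note on the Tukey–Kramer procedure for pairwise comparisons of correlated means. In *Design of Experiments: Ranking and Selection* 1–6. Dekker, New York.

[4] Cordero-Erausquin, D., Fradelizi, M. and Maurey, B. (2004). The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. *J. Funct. Anal.* **214** 410–427.

[5] Ehrhard, A. (1983). Symétrisation dans l'espace de Gauss. *Math. Scand.* **53** 281–301.

[6] Fox, J. and Sudakov, B. (2011). Dependent random choice. *Random Structures Algorithms* **38** 68–99.

[7] Hayter, A. J. (1984). A proof of the conjecture that the Tukey–Kramer multiple comparisons procedure is conservative. *Ann. Statist.* **12** 61–75.

[8] Hayter, A. J. (1989). Pairwise comparisons of generally correlated means. *J. Amer. Statist. Assoc.* **84** 208–213.

[9] Hochberg, Y. and Tamhane, A. C. (1987). *Multiple Comparison Procedures*. Wiley, New York.

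[10] Ivanchenko, D. and Yamnenko, R. (2026). Dunnett's and Tukey's procedures under mixed model covariance structures: dimensional reduction of multivariate-$t$ integrals. arXiv:2610.26115.

[11] Paouris, G. and Valettas, P. (2018). A Gaussian small deviation inequality for convex functions. *Ann. Probab.* **46** 1441–1454.

[12] Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* **34** 335–343.

[13] Regev, O. and Stephens-Davidowitz, N. (2024). A reverse Minkowski theorem. *Ann. of Math.* **199** 1–49.

[14] Royen, T. (2014). A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. *Far East J. Theor. Stat.* **48** 139–145.

[15] Seo, T., Mano, S. and Fujikoshi, Y. (1994). A generalized Tukey conjecture for multiple comparisons among mean vectors. *J. Amer. Statist. Assoc.* **89** 676–679.

[16] Seo, T. and Nishiyama, T. (2006). The multivariate Tukey–Kramer multiple comparison procedure among four correlated mean vectors. Technical Report 06-07, Hiroshima University.

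[17] Šidák, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. *J. Amer. Statist. Assoc.* **62** 626–633.

[18] Tukey, J. W. (1953). The problem of multiple comparisons. Manuscript, Princeton University. Reprinted in *The Collected Works of John W. Tukey*, Vol. VIII. Chapman and Hall, New York, 1994.
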